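\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\newcommand{\U}{\mathfrak U}
\newcommand{\Inv}{\widetilde{\operatorname{Inv}}}
\newcommand{\D}{\mathrm D}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\dom}{\mathrel{\triangleright}}
\newcommand{\ndom}{\mathrel{\ntriangleright}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\nind}{\mathrel{\not\downarrow}}
\newcommand{\class}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
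\newtheorem{fact}[defin]{Fact}
\newtheorem{question}[defin]{Question}
\newtheorem*{unnmdthm}{Theorem}

\title{Domination Without Regular Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a countable equational theory domination is decided by additive dimensions with values in $[0,\infty]$, and we prove Mennuni's conjecture on dimensional theories for all equational theories. By contrast, every countable commutative monoid with bounded factorisations embeds in the domination monoid of some stable theory.
\end{abstract}

In a stable theory, the global types modulo domination-equivalence form a commutative ordered monoid $\Inv(\U)$, whose operation is induced by the tensor product. Monoids of this kind were introduced for valued fields in~\cite{hhm}. Their general theory is due to Mennuni~\cite{men}, and they have since been computed in several unstable settings~\cite{omin,hm,aem}.

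The classical description of $\Inv(\U)$ rests on types of weight one. If the theory is \emph{thin}, meaning that all types have finite weight, then $\Inv(\U)$ is a direct sum of copies of $\mathbb N$, in which orthogonality is disjointness of supports~\cite[Theorem~5.11]{men}. In general a type may be orthogonal to every type of weight one, and this shortage is a well-known obstacle in the study of strictly stable theories (see~\cite{ls}). It has been overcome in linear settings. For modules there is the decomposition theory of injective and pure-injective objects~\cite{gb,fac,prest}, and one-based theories are treated in~\cite{hps}.

We show that neither finite weight nor linearity is needed if the theory is \emph{equational} in the sense of~\cite{ps}. This class contains all one-based theories and all theories of separably closed fields~\cite{mpzf}, and stable theories outside it have been hard to find (see~\cite{mpz}).

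\begin{unnmdthm}[\ref{thm:dim}]
If $T$ is countable and equational, then $\Inv(\U)$ embeds as an ordered monoid in a power of $([0,\infty],+,\le)$, in such a way that two types are orthogonal if and only if their images have disjoint supports.
\end{unnmdthm}

Behind this lies a structure theorem, valid in languages of any size (Theorem~\ref{thm:structure}). Once types in $|T|$ variables are allowed, a dominated type splits off as a factor, nonorthogonal types have a common factor, and any two types become orthogonal after a suitable common factor is removed.

The same tools decide when $\Inv(\U)$ depends on $\U$. Recall that a stable theory is \emph{dimensional} if no nonrealised type is orthogonal to $\emptyset$. For equational theories we prove~\cite[Conjecture~5.15]{men}, which was established there for thin ones, and we answer the first part of~\cite[Question~4.13]{men}. We do not settle the conjecture for arbitrary stable theories.

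\begin{unnmdthm}[\ref{thm:monster}]
Let $T$ be equational and let $\U_0$ be a monster model which is small in $\U$. The image of the natural map $\Inv(\U_0)\to\Inv(\U)$ is downward closed. The map is surjective if and only if $T$ is dimensional, if and only if $|\Inv(\U)|<|\U|$.
\end{unnmdthm}

Stability alone gives nothing like the first theorem. A commutative monoid has \emph{bounded factorisations} if, for each of its elements $s$, there is a finite bound on the number of nonzero terms in a sum equal to $s$. We order such a monoid by setting $s\le t$ iff $t=s+u$ for some $u$.

\begin{unnmdthm}[\ref{thm:universal}]
Every countable commutative monoid with bounded factorisations embeds, as an ordered monoid, in the domination monoid of a countable stable theory.
\end{unnmdthm}

Section~\ref{sec:setup} fixes notation and isolates the one consequence of equationality that we use. Section~\ref{sec:compl} contains the main construction, that of complements. From it we derive the structure of the monoid in Section~\ref{sec:structure}, following the pattern of von Neumann's dimension theory~\cite{vn} and of Tarski's cardinal algebras~\cite{tarski}. Section~\ref{sec:monster} is about changing the monster model. Section~\ref{sec:stable}, on general stable theories, only needs Section~\ref{sec:setup}.

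\section{Preliminaries}\label{sec:setup}

\subsection{Set-up}

Unless we say otherwise, $T$ is complete and stable. A monster model $\U$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a strong limit $\kappa>|T|$, and \emph{small} means of size less than $\kappa$. Sets and tuples are small, and may be infinite. We call them \emph{short} if they have size at most $|T|$. An \emph{a-model} is a small $|T|^+$-saturated model.

By \emph{type} we mean, by default, a global type in a short tuple of variables. It is \emph{based on} a model $N$ if it does not fork over $N$, and it is \emph{orthogonal to $N$} if it is orthogonal to all types based on $N$. Forking independence is denoted by $\ind$, and the global nonforking extension of $\stp(a/A)$ by $a/A$. Members of a family of tuples are indexed by superscripts.

As in~\cite{men}, $p(x)\doms q(y)$ means that $p\cup r\vdash q$ for some complete type $r(x,y)$ over a small set which is consistent with $p$. The induced equivalence relation is $\domeq$, and $\class p$ is the class of $p$. For tuples, we write $a\dom_A b$ iff every $d$ with $d\ind_A a$ satisfies $d\ind_A b$.

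Besides forking calculus we use the following standard results; see~\cite[Section~1.4]{pillay}, \cite[Chapters~IV--V]{shelah} and, for the last point, \cite[Proposition~5.4]{men}.

\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item A short tuple has no forking chain of length $|T|^+$, and forks over $A$ with at most $|T|$ members of an $A$-independent family. A type based on $N$ is based on a short submodel of $N$.
\item Types $p,q$ based on an a-model $N$ are nonorthogonal iff $p\restriction N$ and $q\restriction N$ have realisations which are dependent over $N$. Orthogonality to a given type passes to products and to dominated types. Only realised types are orthogonal to themselves.
\item If $N$ is an a-model and $c$ is a tuple, there is an a-model $N^*\supseteq Nc$ with $c\dom_N N^*$.
\item If $a,b$ are short and $a\dom_A b$, then $a/A\doms b/A$. Conversely, if $p\doms q$ and both are based on an a-model $N$, then for every $a\models p\restriction N$ there is $b\models q\restriction N$ with $a\dom_N b$.
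\end{enumerate}
\end{fact}

\begin{rem}\label{rem:basic}
The relation $\dom_A$ is transitive and has finite character on the right. We also note the following.
\begin{enumerate}
\item If $A\subseteq B$, $ab\ind_A B$ and $a\dom_B b$, then $a\dom_A b$. Indeed, a counterexample $d$ over $A$ may be taken with $d\ind_{Aab}B$, and is then a counterexample over $B$.
\item If $(a^i)_i$ is $A$-independent and $a^i\dom_A b^i$ for all $i$, then $(b^i)_i$ is $A$-independent and $(a^i)_i\dom_A(b^i)_i$. To see this, start from an independent family $d,a^{i_0},\ldots,a^{i_n}$ and replace the $a^{i_j}$ by the $b^{i_j}$ one at a time.
\item If $a\dom_A b$ and $b$ is not algebraic over $A$, then $b\nind_A a$. So, if $a$ is short, an $A$-independent family of such $b$ has at most $|T|$ members.
\end{enumerate}
\end{rem}

\begin{defin}
Let $\D$ be the ordered monoid of $\domeq$-classes of types in short tuples of variables, written additively. Thus $\Inv(\U)$ is the ordered submonoid given by the types in finitely many variables.
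\end{defin}

By Remark~\ref{rem:basic}(2), sums of at most $|T|$ elements of $\D$ are well-defined and monotone. We write $\omega x$ for the sum of countably many copies of $x$. By Fact~\ref{fact:basic}(2), orthogonality induces a relation $\perp$ on $\D$.

\subsection{Equations}

A formula $\phi(x;y)$ is an \emph{equation} if there is no sequence $(a^i,b^i)_{i<\omega}$ such that $\phi(a^i;b^j)$ holds for all $i<j$ and $\phi(a^i;b^i)$ fails for all $i$. A theory is \emph{equational} if every formula $\psi(x;y)$ is equivalent to a Boolean combination of equations $\phi(x;y)$. Such theories are stable.

Equationality will only be used through the next lemma. It says that if some amalgam over $B$ makes $u$ and $a$ independent, then so does the free one. The property of equations in its proof is known, see~\cite[Remark~3.6]{mpz}.

\begin{lemma}\label{lemma:free}
Let $T$ be equational, $A\subseteq B$ and $u\ind_A a$. If $u'\models\stp(u/B)$ and $u'\ind_B a$, then $u'\ind_A a$.
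\end{lemma}

\begin{proof}
Suppose that $\phi$ is an equation, $\phi(v;w)$ holds, $v\ind_C w$, and $v'\models\stp(v/C)$. We claim that $\phi(v';w)$ holds. In a Morley sequence $(v^i,w^i)_{i<\omega}$ of $\stp(v'w/C)$ we have $v^iw^j\equiv vw$ for $i<j$, by stationarity. Hence $\phi(v^i;w^i)$ holds for some $i$, which proves the claim.

Taking $C=B$, every instance of an equation in $\tp(u'/Aa)$ belongs to $\tp(u/Aa)$. Taking $C=A$ gives the converse. So the two types are equal.
\end{proof}

\section{Complements}\label{sec:compl}

In this section $T$ is equational.

\subsection{Moving Parameters to the Base}

We first show that a part of a dominating tuple may be moved to the base, provided that it is independent from the dominated tuple. A failure of domination over the larger base involves some new parameter $e$, which we want to replace by an independent copy. Lemma~\ref{lemma:free} does not allow this directly, so we apply it to a long sequence of failures sharing the same $e$.

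\begin{pr}\label{pr:base}
Let $A\subseteq E$. If $b\ind_A E$ and $Ec\dom_A b$, then $c\dom_E b$. Consequently, $Ec\dom_A Eb$.
\end{pr}

\begin{proof}
The second statement follows from the first by transitivity of $\ind$. For the first, suppose that $d\ind_E c$ and $d\nind_E b$. We may assume that $b$ and $d$ are finite.

We start by arranging that $d\ind_A Ec$. Let $(b^i)_{i<|T|^+}$ be a Morley sequence of $\stp(b/Ed)$ with $b^0=b$ and $(b^i)_{i>0}\ind_{Ed}bc$. Each term forks with $d$ over $E$, so this indiscernible set is not $E$-independent. Let $n$ be least with $b\nind_E b^1\ldots b^n$. By minimality $b^1,\ldots,b^n$ are $E$-independent. Each of them is independent from $E$ over $A$, hence $b^1\ldots b^n\ind_A E$. Also $db^1\ldots b^n\ind_E c$. Replacing $d$ with $b^1\ldots b^n$, we obtain
\[
d\ind_A Ec\qquad\text{and}\qquad de\nind_A b\quad\text{for some finite }e\in E.
\]

Discard the previous sequence, and let $(b^i,c^i,d^i)_{i<|T|^+}$ be a Morley sequence of $\stp(bcd/E)$. Write $\bar b,\bar c,\bar d$ for its three components. Then $\bar d$ is $A$-independent and $\bar d\ind_A E\bar c$, while $\bar b\ind_A E$. Choose
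\[
(\bar f,e')\models\stp(\bar d,e/A\bar b)\qquad\text{with}\qquad \bar fe'\ind_{A\bar b}E\bar c.
\]
Lemma~\ref{lemma:free} gives $\bar f\ind_A E\bar c$. Since $e'\ind_A\bar b$, we also have $e'\ind_A E\bar c$.

As $\bar f$ is $A$-independent, it follows that the pairs $(c^i,f^i)$ form an $E$-independent family. The tuple $e'$ is finite, so $c^if^i\ind_E e'$ for some $i$. Together with $f^i\ind_A Ec^i$ this gives $f^i\ind_A Ec^ie'$, and therefore $f^ie'\ind_A Ec^i$. On the other hand $f^ie'b^i\equiv_A deb$, so $f^ie'\nind_A b^i$. This contradicts $Ec^i\dom_A b^i$.
\end{proof}

\subsection{Existence of Complements}

Fix an a-model $N$. In this subsection, $\ind$ and $\dom$ without subscript are taken over $N$, and $\class a$ stands for $\class{a/N}$.

\begin{lemma}\label{lemma:key}
Let $e,c$ be short and $e\ndom c$. Then there is a finite tuple $f\notin N$ such that $f\ind e$ and $c\dom cf$.
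\end{lemma}

\begin{proof}
Fix a finite $d$ with $d\ind e$ and $d\nind c$.

\emph{Step 1.} We find a short $u$ with
\[
ud\ind e,\qquad u\ind c,\qquad c\dom_{Nu}d.
\]
Without the first condition this is a classical forking chain argument (compare~\cite[Lemma~19.21]{poizat}). The empty tuple satisfies the first two conditions, and they are preserved under increasing unions. Suppose that $u$ satisfies them but not the third, and take a finite $v$ with $v\ind_{Nu}c$ and $v\nind_{Nu}d$. Let $v'\models\stp(v/Nud)$ be such that $v'\ind_{Nud}ec$. By Lemma~\ref{lemma:free} we have $v'\ind_{Nu}c$. Hence $uv'$ satisfies the first two conditions, and $d\nind_{Nu}v'$. By Fact~\ref{fact:basic}(1) the process stops after fewer than $|T|^+$ steps. Note that $d$ is not algebraic over $Nu$, because $u\ind c$ and $d\nind c$.

\emph{Step 2.} We find a short $B\subseteq N$ and a finite $d'$, not algebraic over $B$, with
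\[
ec\ind_B N,\qquad d'\ind_B e,\qquad c\dom_B d'.
\]
Replace $ud$ by a realisation of $\stp(ud/Nc)$ independent from $e$ over $Nc$. By Lemma~\ref{lemma:free} the conditions in Step~1 still hold, and now $u\ind ec$. Let $A\subseteq N$ be a short model with $udec\ind_A N$. Then $u\ind_A ec$ and $d\ind_{Au}e$, and $c\dom_{Au}d$ by Remark~\ref{rem:basic}(1). Realise $\tp(u/A)$ by some $u'\in N$. By stationarity $u'\equiv_{Aec}u$, so there is $d'$ with $u'd'\equiv_{Aec}ud$. Put $B=Au'$.

\emph{Step 3.} By Fact~\ref{fact:basic}(3) there is an a-model $N^*\supseteq Nc$ with $c\dom N^*$, and we may take $N^*\ind_{Nc}e$. Let $f\in N^*$ realise $\stp(d'/Bc)$. Then $c\dom cf$. We have $f\ind_{Bc}e$, so Lemma~\ref{lemma:free} gives $f\ind_B e$. Since $ec\dom_B f$, Proposition~\ref{pr:base} gives $ec\dom_B ef$, and therefore $N\ind_B ef$. It follows that $f\ind e$ and $f\notin N$.
\end{proof}

\begin{defin}
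A \emph{complement of $e$ in $c$} is a short tuple $g$ such that
\[
g\ind e,\qquad c\dom cg,\qquad eg\dom c.
\]
We do not require that $c\dom e$.
\end{defin}

\begin{thm}\label{thm:compl}
For all short $e$ and $c$, there is a complement of $e$ in $c$.
\end{thm}

\begin{proof}
Starting from the empty tuple, we build an increasing chain of tuples $g$ with $g\ind e$ and $c\dom cg$, taking unions at limits. If $eg\ndom cg$, then Lemma~\ref{lemma:key} provides $f\notin N$ with $f\ind eg$ and $cg\dom cgf$, and we pass to $gf$. The tuples added are independent, nonalgebraic and dominated by $c$. By Remark~\ref{rem:basic}(3), the process stops at a short $g$.
\end{proof}

\begin{co}\label{co:rules}
Let all tuples below be short.
\begin{enumerate}
\item If $(b^i)_i$ is independent and $a\dom b^i$ for all $i$, then $a\dom(b^i)_i$.
\item If $c\dom e$ and $g$ is a complement of $e$ in $c$, then $c\dom eg$ and $\class c=\class e+\class g$.
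\item If $a\ind e$, $b\ind e$ and $ae\dom b$, then $\class a\ge\class b$.
\end{enumerate}
\end{co}

\begin{proof}\leavevmode
\begin{enumerate}
\item By induction and finite character it is enough to treat two tuples $b,b'$. Let $g$ be a complement of $b'$ in $a$. Since $ag\dom b'$ and $b'\ind g$, Proposition~\ref{pr:base} gives $ag\dom gb'$. Since $gb'\dom a\dom b$ and $b\ind b'$, it also gives $gb'\dom bb'$. Hence $a\dom ag\dom gb'\dom bb'$.
\item The previous point gives $c\dom eg$, and $eg\dom c$ by definition.
\item By Proposition~\ref{pr:base} we have $a\dom_{Ne}b$. Now apply Fact~\ref{fact:basic}(4).\qedhere
\end{enumerate}
\end{proof}

\section{The Structure of the Monoid}\label{sec:structure}

We continue to assume that $T$ is equational.

\subsection{Refinement and Comparability}

\begin{thm}\label{thm:structure}
The following hold in $\D$.
\begin{enumerate}
\item If $y\le x$, then $x=y+z$ for some $z$.
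\item If $z+z'\le x+y$, then there are decompositions $z=z_0+z_1$ and $z'=z'_0+z'_1$ with $z_0+z'_0\le x$ and $z_1+z'_1\le y$.
\item If $p,q$ are nonorthogonal and based on an a-model $N$, then some nonrealised type based on $N$ is dominated by both.
\item For all $x,y$ there are $s,z,z'$ with $x=s+z$, $y=s+z'$ and $z\perp z'$.
\item If $x_n\ge y_n+x_{n+1}$ for all $n<\omega$, then $x_0\ge\sum_{n<\omega}y_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Work over an a-model $N$ on which representatives of the given classes are based, and use Fact~\ref{fact:basic}(4) to turn inequalities into domination of tuples.
\begin{enumerate}
\item This is Theorem~\ref{thm:compl} together with Corollary~\ref{co:rules}(2).

\item Take $a,b,c,c'$ of classes $x,y,z,z'$ with $a\ind b$, $c\ind c'$ and $ab\dom cc'$. Choose complements
\[
g\text{ of }a\text{ in }c,\qquad g'\text{ of }ag\text{ in }c',\qquad h\text{ of }g\text{ in }c,\qquad h'\text{ of }g'\text{ in }c'.
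\]
Then $z=\class h+\class g$ and $z'=\class{h'}+\class{g'}$. The tuples $a,g,g'$ are independent. So are $g,h,g',h'$, because $c\dom gh$ and $c'\dom g'h'$. By Corollary~\ref{co:rules}(1) we have $ab\dom gg'$ and $agg'\dom hh'$. Corollary~\ref{co:rules}(3), applied with $e=a$ and with $e=gg'$, gives $\class{gg'}\le y$ and $\class{hh'}\le x$.

\item Take $a\models p\restriction N$ and $b\models q\restriction N$ with $a\nind b$. Let $g$ be a complement of $a$ in $b$, and $h$ a complement of $g$ in $b$. If $h$ were in $N$, then $g\dom b$, and $a\ind g$ would give $a\ind b$. So $h/N$ is nonrealised. It is dominated by $q$ since $b\dom h$, and by $p$ by Corollary~\ref{co:rules}(3), since $ag\dom h$.

\item Take $a,b$ of classes $x,y$. Choose a maximal family of pairs $(c^i,d^i)$ of short tuples not in $N$ such that $c^i\equiv_N d^i$, $a\dom c^i$, $b\dom d^i$, and each of $c=(c^i)_i$ and $d=(d^i)_i$ is independent. By Remark~\ref{rem:basic}(3), $c$ and $d$ are short. They have the same class $s$, and $a\dom c$ and $b\dom d$ by Corollary~\ref{co:rules}(1). Let $g$ be a complement of $c$ in $a$ and $g'$ a complement of $d$ in $b$, so that $x=s+\class g$ and $y=s+\class{g'}$.

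If $\class g\not\perp\class{g'}$, the previous point gives $f\equiv_N f'$, not in $N$, with $g\dom f$ and $g'\dom f'$. Then $f\ind c$ and $f'\ind d$, so $(f,f')$ can be added to the family, a contradiction.

\item Choose recursively $a^n,b^n$ of classes $x_n,y_n$ with $b^n\ind a^{n+1}$ and $a^n\dom b^na^{n+1}$. Fix $m$. By downward induction on $n\le m$ and Corollary~\ref{co:rules}(1), the tuples $b^n,\ldots,b^m$ are independent and $a^n\dom b^n\ldots b^m$. Conclude by finite character.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lemma:exhaust}
Let $p$ be based on an a-model $N$, and let $\mathcal C$ be a set of types based on $N$. Then $p\domeq p'\otimes p''$, where $p'$ is a product of at most $|T|$ factors from $\mathcal C$, and $p''$ is based on $N$ and dominates no nonrealised member of $\mathcal C$.
\end{lemma}

\begin{proof}
Work over $N$ and let $a\models p\restriction N$. Take a maximal independent family $c=(c^i)_i$ of tuples not in $N$ with $a\dom c^i$ and $c^i/N\in\mathcal C$. Let $g$ be a complement of $c$ in $a$. As in the proof of Theorem~\ref{thm:structure}(4), the types $p'=c/N$ and $p''=g/N$ are as required.
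\end{proof}

\subsection{Dimensions}

In this subsection $T$ is also countable. The remaining arguments are algebraic.

\begin{lemma}\label{lemma:algebra}
The following hold in $\D$.
\begin{enumerate}
\item For all $x,z$ we can write $x=x'+x''$ with $x'\le\omega z$ and $x''\perp z$.
\item If $x\le y+z$ and $x\perp z$, then $x\le y$.
\item If $x\le y+z$, $x\le y+z'$ and $z\perp z'$, then $x\le y$.
\item If $2x\le 2y$, then $x\le y$.
\item If $nz\le s$ for all $n<\omega$, then $s+z=s$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item Let $N$ be an a-model on which representatives of $x$ and $z$ are based. Apply Lemma~\ref{lemma:exhaust} to the set of types based on $N$ whose class is at most $z$, and use Theorem~\ref{thm:structure}(3).
\item By Theorem~\ref{thm:structure}(2), $x=x_0+x_1$ with $x_0\le y$ and $x_1\le z$. Then $x_1\perp x_1$, so $x_1=0$.
\item Decompose $x=x'+x''$ and $y=y'+y''$ with respect to $z$, as in the first point. Then $x''\perp y'+z$ and $x'\perp y''+z'$. The second point gives $x''\le y''$ and $x'\le y'$.
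\item By Theorem~\ref{thm:structure}(2), write $x=x_0+x_1=x_0'+x_1'$ with $x_0+x_0'\le y$ and $x_1+x_1'\le y$. By Theorem~\ref{thm:structure}(4), write $x_1=s+z$ and $x_0'=s+z'$ with $z\perp z'$. Then
\[
x=x_0+s+z\le y+z\qquad\text{and}\qquad x=s+z'+x_1'\le y+z',
\]
and the third point applies.
\item Write $s=2z+t$ and put $s_1=z+t$, so that $s=z+s_1$. For all $n$ we have $2s_1\ge s\ge 2nz$, hence $s_1\ge nz$ by the fourth point. We may therefore iterate, and Theorem~\ref{thm:structure}(5) gives $s\ge\omega z$. So $\omega z$ is a summand of $s$, and $\omega z+z=\omega z$.\qedhere
\end{enumerate}
\end{proof}

\begin{defin}
A \emph{dimension} is an increasing monoid homomorphism $\delta\colon\D\to[0,\infty]$ which vanishes on at least one of any two orthogonal elements.
\end{defin}

\begin{thm}\label{thm:dim}
Let $T$ be countable and equational, and let $X$ be the set of dimensions. The map $x\mapsto(\delta(x))_{\delta\in X}$ is an embedding of ordered monoids of $\D$, hence of $\Inv(\U)$, in $[0,\infty]^X$. Two classes are orthogonal if and only if their images have disjoint supports.
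\end{thm}

\begin{proof}
It suffices to find, whenever $x\not\le y$, a dimension with $\delta(x)>\delta(y)$. The last statement then follows, since nonorthogonal classes have a nonzero common lower bound.

Write $x=s+z$ and $y=s+z'$ with $z\perp z'$. Then $s+z\ne s$, so by Lemma~\ref{lemma:algebra}(5) there is $n$ with $nz\not\le s$.

Call \emph{ideal} a downward closed submonoid $I$ of $\D$ which is closed under $u\mapsto\omega u$. Write $u\le_I v$ iff $u\le v+i$ for some $i\in I$. This is a preorder compatible with $+$. By Zorn's Lemma, fix an ideal $I$ maximal subject to $nz\not\le_I s$.

If $u\perp u'$, then one of $u,u'$ lies in $I$. Otherwise, by maximality, there is $i\in I$ with $nz\le s+i+\omega u$ and $nz\le s+i+\omega u'$, and Lemma~\ref{lemma:algebra}(3) gives $nz\le s+i$. By Theorem~\ref{thm:structure}(4), it follows that $\le_I$ is total. In particular $s\le_I nz$. Moreover $z\notin I$, so $z'\in I$.

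If $s\in I$, then $y\in I$ and $x\notin I$, and we let $\delta$ be $0$ on $I$ and $\infty$ elsewhere. Assume from now on that $s\notin I$. We claim that
\begin{equation}\label{eq:finite}
ms\le_I m's\quad\Longrightarrow\quad m\le m'.
\end{equation}
If not, then $(k+1)s\le_I ks$ for some $k$, hence $2^{k+1}s\le_I 2^ks$. By Lemma~\ref{lemma:algebra}(4) there is $i\in I$ with $2s\le s+i$. So $s+\omega i\ge s+(s+\omega i)$, and Theorem~\ref{thm:structure}(5) gives $\omega s\le_I s$. By Lemma~\ref{lemma:algebra}(1) we have $z\le\omega s+z''$ for some $z''\perp s$, and $z''\in I$ because $s\notin I$. Thus $nz\le_I\omega s\le_I s$, a contradiction.

With the convention $\inf\emptyset=\infty$, define
\[
\delta(u)=\inf\{m/k\mid m\ge0,\ k\ge1,\ ku\le_I ms\}.
\]
This map is subadditive, is increasing for $\le_I$, and vanishes on $I$. By~\eqref{eq:finite} and totality of $\le_I$, we also have
\[
\delta(u)=\sup\{m/k\mid m\ge0,\ k\ge1,\ ms\le_I ku\},
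\]
so $\delta$ is superadditive and $\delta(s)=1$. Hence $\delta$ is a dimension. Finally $\delta(z)\ge1/n$ and $\delta(z')=0$, so $\delta(x)>1=\delta(y)$.
\end{proof}

\begin{co}\label{co:lattice}
If $T$ is countable and equational, then $\D$ is a distributive lattice, and for $0<n<\omega$ we have $p^{(n)}\doms q^{(n)}$ if and only if $p\doms q$.
\end{co}

\begin{proof}
In the notation of Theorem~\ref{thm:structure}(4), every dimension sends $s$ to $\min(\delta(x),\delta(y))$ and $s+z+z'$ to $\max(\delta(x),\delta(y))$. So the image of $\D$ is a sublattice of $[0,\infty]^X$. The second statement holds in every power of $[0,\infty]$.
\end{proof}

\begin{question}
Is there a countable equational theory in which the dimensions with values in $\mathbb N\cup\{\infty\}$ do not suffice to decide domination?
\end{question}

\section{Changing the Monster Model}\label{sec:monster}

Let $\U_0$ be a monster model which is small in $\U$, and let $\mathfrak e\colon\Inv(\U_0)\to\Inv(\U)$ be induced by invariant extension. For stable $T$ this map is an embedding~\cite[Corollary~5.5]{men}, and its image consists of the classes of types in finitely many variables based on $\U_0$.

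\subsection{Equational Theories}

The conclusion of the next proposition is the consequence of Hyttinen's strong compulsion property~\cite{hyt} which is singled out in~\cite[Section~5.3]{men}.

\begin{pr}\label{pr:three}
Let $T$ be equational and $N$ an a-model. If $q$ is not orthogonal to $N$, then $q$ dominates a nonrealised type based on $N$.
\end{pr}

\begin{proof}
Let $N_1\supseteq N$ be an a-model on which $q$ is based. There are short $c\models q\restriction N_1$ and $d$ with $d\ind_N N_1$ and $d\nind_{N_1}c$. Let $e$ enumerate a short submodel of $N_1$ with $cd\ind_e N_1$. Then $c/Ne=q$, and $d$ shows that $e\ndom_N ec$. By Lemma~\ref{lemma:key} there is $f\notin N$ with $f\ind_N e$ and $ec\dom_N f$. By Proposition~\ref{pr:base} we have $c\dom_{Ne}f$, so $q\doms f/N$.
\end{proof}

\begin{co}\label{co:split}
Let $T$ be equational and $N$ an a-model. Every type $q$ is domination-equivalent to some $q'\otimes q''$ with $q'$ based on $N$ and $q''$ orthogonal to $N$. If $q''$ is realised, then $q$ is domination-equivalent to a type based on $N$ in the same variables as $q$.
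\end{co}

\begin{proof}
Apply Lemma~\ref{lemma:exhaust} over an a-model containing $N$ on which $q$ is based, with $\mathcal C$ the set of types based on $N$, and use Proposition~\ref{pr:three}.

Suppose now that $q\domeq q'$. Let $q'$ be based on a short model $A\subseteq N$ and $q$ on a short model $B$. Some automorphism $\sigma$ fixes $A$ pointwise and maps $B$ into $N$. Then $\sigma(q)$ is based on $N$, and $\sigma(q)\domeq\sigma(q')=q'\domeq q$.
\end{proof}

\begin{thm}\label{thm:monster}
Let $T$ be equational. The image of $\mathfrak e$ is downward closed, and the following are equivalent.
\begin{enumerate}
\item $|\Inv(\U)|<|\U|$.
\item $T$ is dimensional.
\item $\mathfrak e$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary~\ref{co:split} with $N=\U_0$ to a type $q$ in finitely many variables. If $q$ is dominated by some $p$ based on $\U_0$, then $q''$ is both dominated by $p$ and orthogonal to it, hence realised. If $T$ is dimensional, then $q''$ is realised because it is orthogonal to $\emptyset$. In either case $\class q$ is in the image of $\mathfrak e$. This proves the first statement and $2\Rightarrow3$. The implications $3\Rightarrow1\Rightarrow2$ hold in every stable theory, see~\cite[after Conjecture~5.15]{men}.
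\end{proof}

\subsection{Unstable Theories}

If $T$ has the independence property, then $\Inv(\U)$ depends on $\U$ by~\cite[Corollary~4.7]{men}. A short cofinality argument covers the remaining unstable theories, and so answers~\cite[Question~4.8]{men}.

\begin{pr}
Let $T$ be unstable and \textsf{NIP}, and let $\lambda>|T|$ be small and regular. There is a type $q_\lambda$ in finitely many variables, invariant over a set of size $\lambda$, which is not dominated by any type invariant over a smaller set. In particular the classes $\class{q_\lambda}$ are pairwise distinct, and $\class{q_\lambda}$ is outside the image of $\mathfrak e$ when $\lambda>|\U_0|$.
\end{pr}

\begin{proof}
Take an indiscernible sequence $(d^i)_{i<\lambda}$ of finite tuples and a formula $\phi$ such that $\phi(d^i,d^j)$ holds iff $i<j$. Let $q_\lambda(y)$ be its limit type, which is complete by \textsf{NIP}. Suppose that $p$ is $A$-invariant with $|A|<\lambda$, and that $p\doms q_\lambda$ is witnessed by a type $r$ over a small set $B$ containing $A$ and the sequence.

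Let $e\in\U$ realise $q_\lambda\restriction B$. Then $\phi(y,e)\in q_\lambda$, so for some $\rho(x,y,b)\in r$ we have $p\vdash\forall y\,(\rho(x,y,b)\to\phi(y,e))$. By regularity of $\lambda$ there is $i$ with $d^i\equiv_{Ab}e$. By invariance of $p$ we may replace $e$ with $d^i$, and obtain $\phi(y,d^i)\in q_\lambda$. This is false.
\end{proof}

\section{Arbitrary Stable Theories}\label{sec:stable}

We now build stable theories with prescribed relations between domination classes. Each relation $c_0=c_1+c_2$ is imposed by a free bijection between one sort and the product of two others, as in the algebras of J\'onsson and Tarski~\cite{jt}. This is analogous to Bergman's realisation of monoids by projective modules~\cite{bergman}. The idea of studying such a structure by orienting it, and then changing the orientation, comes from Evans~\cite{evans}.

\subsection{Circuits}

Fix a nonempty countable set of \emph{colours} and a set of \emph{rules}. A rule is a triple of colours, written $c_0\leftrightarrow c_1+c_2$, and we assume that each colour occurs in finitely many rules. A finite multiset of colours is \emph{derivable} from a colour $c$ if it can be reached from $\{c\}$ by applying rules in either direction.

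\begin{defin}
The language $L$ has a sort $V_c$ of \emph{vertices} for each colour $c$. For each rule $\rho\colon c_0\leftrightarrow c_1+c_2$ it has a sort $G_\rho$ of \emph{gates} and functions $v_i\colon G_\rho\to V_{c_i}$ for $i<3$. A \emph{circuit} is an $L$-structure in which all the maps
\[
v_0\colon G_\rho\to V_{c_0}\qquad\text{and}\qquad(v_1,v_2)\colon G_\rho\to V_{c_1}\times V_{c_2}
\]
are injective. It is \emph{complete} if they are bijective.
\end{defin}

A gate $g$ has three \emph{ports} $(g,i)$, and $(g,i)$ is \emph{attached} to $v_i(g)$. The ports are divided into two \emph{sides}, namely $\{(g,0)\}$ and $\{(g,1),(g,2)\}$.

\begin{defin}
An \emph{orientation} of a circuit declares one side of each gate to be its \emph{input} side and the other its \emph{output} side, subject to the following conditions.
\begin{enumerate}
\item At most one output port is attached to any vertex.
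\item The relation ``some output vertex of $g$ is an input vertex of $h$'' has no cycles.
\end{enumerate}
The transitive closure of this relation is read ``$g$ is \emph{below} $h$''. A gate \emph{produces} its output vertices, and a vertex produced by no gate is a \emph{source}. A set is \emph{closed} if it contains the vertices of its gates and the gates producing its vertices.

Let $T^+$ be the theory of complete oriented circuits with infinitely many sources of each colour, in $L$ together with predicates for the orientation.
\end{defin}

Being a source is definable, since each colour occurs in finitely many rules. For the same reason, elementary submodels are closed.

\begin{pr}\label{pr:qe}
The theory $T^+$ is consistent, and every isomorphism between closed subsets of its models is elementary. In particular, $T^+$ is complete and stable.
\end{pr}

\begin{proof}
To obtain a model, start with infinitely many vertices of each colour and no gates. Whenever a vertex or a pair of vertices lacks a gate required by completeness, add such a gate, with that vertex or pair as input and with new output vertices. Repeat $\omega$ times.

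For the second statement we use back-and-forth between sufficiently saturated models. Let $f\colon A\to A'$ be an isomorphism of closed sets, and let $B$ be the least closed set containing $A$ and one further element. Then $B\setminus A$ is countable. We need to extend $f$ injectively to $B$, preserving the $v_i$ and the orientation and sending sources to sources; the image is then closed. By saturation it is enough to do this on $A\cup F$, where $F\subseteq B\setminus A$ is finite and all vertices of gates of $F$ lie in $A\cup F$.

Send the vertices of $F$ not produced by a gate of $F$ to distinct sources outside $A'$. Then treat the gates of $F$ from below, keeping the image closed. Let $g$ be the next one, and let $g'$ be the gate of the same sort which has the images of the inputs of $g$ on the corresponding side. Since $g$ is determined by that side, $g'$ is not yet in the image, so it produces no vertex of the image. Hence that side is the input side of $g'$, and the outputs of $g'$ are new and distinct. Send $g$ to $g'$ and outputs to outputs.

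Taking $A=\emptyset$ gives completeness. The type of a finite tuple over a model $M$ is determined by a countable diagram with countably many parameters in $M$. So there are at most $|M|^{\aleph_0}$ such types, and $T^+$ is stable.
\end{proof}

From now on $T$ is the reduct of $T^+$ to $L$. It is countable, complete and stable.

\subsection{Free Tuples}

A \emph{step} is an ordered pair of ports on opposite sides of one gate. It goes from the vertex of its first port to the vertex of its second port. A \emph{path} is a finite, possibly empty, sequence of consecutive steps. It is \emph{reduced} if no step begins with the port with which the previous one ends. These notions do not refer to an orientation.

Given an orientation, a step is \emph{descending} if it begins with an output port, and \emph{ascending} otherwise. Descending paths are reduced. As a vertex carries at most one output port, in a reduced path no ascending step is followed by a descending one. Hence \emph{every reduced path consists of a descending path followed by an ascending one}.

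\begin{defin}
A finite tuple $a$ of vertices is \emph{free over} $A$ if there is no reduced path from any $a_i$ to a vertex of $A$ or to any $a_j$ with $j\ne i$, and there is no nonempty reduced path from any $a_i$ to itself.
\end{defin}

This is expressed by a partial $L(A)$-type.

\begin{lemma}\label{lemma:paths}
Let $A$ be a closed subset of an oriented circuit.
\begin{enumerate}
\item A tuple of distinct sources outside $A$ is free over $A$.
\item Let $a$ be free over $A$, and let $F$ be the set of gates used by descending paths from $a$. Then no gate of $F$ has a vertex in $A$. No vertex carries two input ports of gates of $F$, and no $a_i$ carries any.
\item If $a$ is free over $A$, then so is the endpoint of any descending path from $a$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item A reduced path ending at a source is descending. If it starts in $A$ it stays in $A$, and if it starts at a source it is empty.
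\item Every input port of a gate of $F$ is the last port of a descending path from $a$. So its vertex is neither in $A$ nor among the $a_i$. As $A$ is closed, the gate and its outputs are outside $A$ too. If two such ports were attached to one vertex, then one of the two paths followed by the reverse of the other would be reduced, contradicting freeness.
\item Let $\pi$ be a descending path from $a_i$ to $w$. The descending part of a reduced path from $w$ to $A$ would end in $A$, and would extend $\pi$ to a descending path into $A$. A nonempty reduced path from $w$ to itself would, by acyclicity, begin by descending and end by ascending. Preceded by $\pi$ and followed by the reverse of $\pi$, it would still be reduced.\qedhere
\end{enumerate}
\end{proof}

\begin{pr}\label{pr:generic}
Let $A$ be closed in a model of $T^+$. Two tuples with the same colours which are free over $A$ have the same $L$-type over $A$.
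\end{pr}

\begin{proof}
We may assume that the model is $\aleph_1$-saturated. By Proposition~\ref{pr:qe}, it suffices to show that a free tuple $a$ can be turned into a tuple of sources by changing the orientation, in such a way that we still have a model of $T^+$ in which $A$ is closed and unchanged.

Reverse all gates in the set $F$ of Lemma~\ref{lemma:paths}(2). If a vertex of a gate of $F$ was produced by some gate, then that gate is in $F$. So, by the same lemma, each vertex still carries at most one output port, the $a_i$ become sources, and $A$ is unaffected. For the same reason, in the new orientation only gates of $F$ are below a gate of $F$. A cycle would therefore lie entirely inside or entirely outside $F$, and would give a cycle in the old orientation. Finally $F$ is countable, so infinitely many sources of each colour remain.
\end{proof}

By~\cite[Corollary~5.5]{men}, domination between $\emptyset$-invariant types of $T$ does not depend on the monster model. So we may assume that $\U$ is the reduct of a monster model $\U^+$ of $T^+$.

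For a finite tuple $c$ of colours, let $p_c$ be the global $L$-type of a tuple with colours $c$ which is free over $\U$. It is consistent by Lemma~\ref{lemma:paths}(1), complete by Proposition~\ref{pr:generic}, and $\emptyset$-invariant by its definition. Moreover $p_c\otimes p_d$ contains the formulas defining $p_{cd}$, so the two are equal. Consequently, if $N\prec\U^+$ is small and $a,b$ are free over $N$, then in $T$ we have
\begin{equation}\label{eq:ind}
a\ind_N b\iff ab\text{ is free over }N.
\end{equation}

\begin{lemma}\label{lemma:rule}
If $c_0\leftrightarrow c_1+c_2$ is a rule, then $p_{c_0}\domeq p_{c_1}\otimes p_{c_2}$.
\end{lemma}

\begin{proof}
In an elementary extension of $\U^+$, take distinct sources $a_1,a_2\notin\U$ of colours $c_1,c_2$. Let $g$ be the gate of this rule with $v_1(g)=a_1$ and $v_2(g)=a_2$. It produces $a_0=v_0(g)$. Reversing $g$ alone gives an orientation in which $\U$ is closed and $a_0\notin\U$ is a source. So $a_0\models p_{c_0}$, and $a_0$ is interdefinable with $(a_1,a_2)$.
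\end{proof}

\subsection{Realising Monoids}

\begin{pr}\label{pr:derive}
Let $c,d$ be colours, and suppose that all multisets derivable from $c$ have at most $k$ elements. If $p_c\doms p_d$, then $d$ belongs to a multiset derivable from $c$.
\end{pr}

\begin{proof}
Take an a-model $N\prec\U^+$ and a source $a\notin N$ of colour $c$. By Fact~\ref{fact:basic}(4), applied in $T$, there is $b$ of colour $d$, free over $N$, with $a\dom_N b$. Let $F$ be the set of gates used by descending paths from $b$.

Let $w$ be the endpoint of such a path. It is free over $N$ by Lemma~\ref{lemma:paths}(3), whereas $bw$ is not. By~\eqref{eq:ind} we have $w\nind_N b$, hence $w\nind_N a$, hence $aw$ is not free over $N$. So there is a reduced path from $w$ to $a$, and it is descending because $a$ is a source. Thus \emph{every descending path from $b$ extends to a descending path ending at $a$}. In particular, each input of a gate of $F$ either is $a$ or is produced by a gate of $F$.

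Call \emph{stage} a finite downward closed subset $W$ of $F$. Let $\partial W$ consist of $a$ and the outputs of gates of $W$, with the inputs of gates of $W$ removed. Add the gates of $W$ one at a time, from below. By Lemma~\ref{lemma:paths}(2) no vertex is used twice as an input, so each gate changes $\partial W$ by one application of a rule. Hence the colours of $\partial W$ form a multiset derivable from $c$, and $|\partial W|\le k$.

Let $F_0$ be the union of all stages. We claim that $F_0=F$. Call a gate of $F\setminus F_0$ \emph{critical} if one of its inputs is $a$ or is produced by a gate of $F_0$. Distinct critical gates have distinct inputs of this kind, and any finitely many of these inputs lie in a single $\partial W$. So there are at most $k$ critical gates.

Now let $g\in F\setminus F_0$. Following a descending path from an input of $g$ to $a$, we see that $g$ is critical or has a critical gate below it. Also, some gate of $F\setminus F_0$ is below $g$, since otherwise $g$ would belong to a stage. So, if $F\ne F_0$, then there are critical gates and each of them has another one below it. This is impossible, as there are finitely many and there are no cycles.

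If $b$ is a source, then $b=a$ and $d=c$. Otherwise the gate producing $b$ belongs to a stage $W$, and $b\in\partial W$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $S$ be a countable commutative monoid with bounded factorisations. There are a countable stable theory and an embedding of ordered monoids $S\to\Inv(\U)$.
\end{thm}

\begin{proof}
Since factorisations are bounded, a sum of nonzero elements is nonzero, and $s+u=s$ implies $u=0$. So $\le$ is a partial order on $S$. We may assume that $S\ne\{0\}$. Enumerate the pairs of nonzero elements as $(s_n,t_n)_{n<\omega}$.

The colours are the triples $(s,n,i)$ with $s\in S\setminus\{0\}$, $n<\omega$ and $i<3$. The rules are
\begin{align*}
(s,n,0)&\leftrightarrow(s,n,1)+(s,n,2),\\
(s,n+1,0)&\leftrightarrow(s,n,1)+(s,n,2),\\
(s_n+t_n,n,0)&\leftrightarrow(s_n,n,0)+(t_n,n,0).
\end{align*}
Each colour occurs in at most three rules. By Lemma~\ref{lemma:rule}, the class $\iota(s)=\class{p_{(s,n,0)}}$ does not depend on $n$ and, setting $\iota(0)=0$, the map $\iota$ is a homomorphism. It is therefore increasing, and it sends nonzero elements to nonzero classes.

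Give the colour $(s,n,i)$ the value $s$ if $i<2$, and the value $0$ if $i=2$. A multiset derivable from $(s,0,0)$ has total value $s$, and has as many colours with $i=2$ as with $i=1$. So the size of such multisets is bounded. If $s,t$ are nonzero and $\iota(s)\ge\iota(t)$, then by Proposition~\ref{pr:derive} one of these multisets contains $(t,0,0)$, whence $s\ge t$.
\end{proof}

\begin{eg}
The monoid with generators $x,y$ and relation $2x=2y$ has bounded factorisations, because the relation preserves length. So there is a stable theory with types $p,q$ such that $p\otimes p\domeq q\otimes q$, although neither of $p,q$ dominates the other. No homomorphism to $[0,\infty]$ distinguishes $\class p$ from $\class q$. Hence Theorem~\ref{thm:dim} and Corollary~\ref{co:lattice} do not extend to all countable stable theories.
\end{eg}

\begin{question}
Nonabelian free groups are stable but not equational (see~\cite{mpz}). Does their domination monoid embed in a power of $[0,\infty]$?
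\end{question}

\end{document}
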